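\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\dv}{\mathsf{div}}
\newcommand{\rk}{\mathsf{rk}}
\newcommand{\spn}{\mathsf{span}}
\newcommand{\opt}{\mathsf{opt}}
\newcommand{\MMD}{\mathsf{MMD}}
\newcommand{\FMMD}{\mathsf{FMMD}}
\newcommand{\Search}{\mathsf{Search}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}

\title{Fair Max-Min Diversification:\\ A 3-Approximation in Quasi-Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Fair max-min diversification} asks for $k$ out of $n$ points in a metric space, with a prescribed number from each of $m$ groups, so that the smallest pairwise distance is as large as possible. When the quotas must hold exactly, the published constant-factor algorithms need time exponential in $k$ or doubly exponential in $m$. Their best ratio is $4$, which is also the integrality gap of the standard linear program.

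We give a deterministic $3$-approximation that runs in $k^{O(\log k)}n^{O(1)}$ time for any number of groups. It also works when the quotas are replaced by an arbitrary matroid. For group quotas the running time is $k^{O(\min\{m,\log k\})}n^{O(1)}$. Moreover, the optimal \emph{value} can be estimated within a factor $3$ in polynomial time.

The dual problem can be viewed as clustering with \emph{set outliers}. A local search maintains a cheap partial clustering with set outliers, and takes its moves from the points that this clustering misses. Each time the search branches, a lower bound on the fractional weight of those points doubles, so it branches at most $\log_2 k$ levels deep. We also show that certificates of this kind cannot give a factor below $3$.
\end{abstract}

\section{Introduction}

Search engines, recommendation systems and data summarization tools all need to pick a few items that do not resemble each other. The usual formalization is max-min diversification: select $k$ points of a metric space that maximize the minimum pairwise distance. A greedy algorithm achieves ratio $2$, and no better ratio is possible in polynomial time unless $\mathsf{P}=\mathsf{NP}$~\cite{RRT}.

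In many applications the selection must also respect quotas. For example, an analyst who samples records for manual review may need a fixed number from every data source. The sample should still avoid near-duplicates, including near-duplicates that come from different sources. Moumoulidou et al.~\cite{MMM} introduced this problem as fair max-min diversification. Quotas make it much harder. Replacing one point can displace several points of other groups, and each of those must then be replaced in turn.

Two barriers have emerged for exact quotas. The first is time: no constant-factor algorithm that runs in subexponential time for an unbounded number of groups appears in the literature. The second is the ratio. Mestre, Trinh and Wirth~\cite{MTW} reach ratio $4$ in $2^{O(k)}n^{O(1)}$ time, and they prove that no rounding of the standard relaxation does better.

In this work we overcome both barriers, using a local search whose certificates resemble a model from robust clustering. Surianarayanan, Kumar and Sintos~\cite{SKS} introduced $k$-center clustering with \emph{set outliers}, in which every point must either be covered by a ball or belong to a set that is discarded as a whole. Such a clustering limits the size of every diverse fair selection. A small cluster holds at most one selected point, and a discarded group holds no more than its quota. So if the number of clusters plus the discarded quotas is below $k$, no diverse fair selection exists. Our algorithm keeps trying to build such a clustering. When a good selection exists the attempt must fail, and the points left uncovered show how to enlarge the current solution.

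\subsection{Notation and Problem Definition}

Let $(P,\dist)$ be a metric space with $|P|=n$. For $S\subseteq P$, let $\dv(S)$ be the minimum distance between two distinct points of $S$. We call $S$ \emph{$r$-separated} if any two distinct points of $S$ are at distance at least $r$. For $x\in\mathbb{R}^P$ and $A\subseteq P$, let $x(A)=\sum_{p\in A}x_p$. We write $S+p$ for $S\cup\{p\}$ and $S-p$ for $S\setminus\{p\}$.

\begin{definition}[$\FMMD$]
Given $(P,\dist)$, a partition of $P$ into groups $P_1,\dots,P_m$, and integers $1\le k_i\le |P_i|$ with sum $k$, find $S\subseteq P$ with $|S\cap P_i|=k_i$ for all $i$ that maximizes $\dv(S)$.
\end{definition}

The feasible sets are the bases of a partition matroid, so $\FMMD$ is a special case of the next problem.

\begin{definition}[$\MMD$]
Given $(P,\dist)$ and a matroid $\M$ on $P$ of rank $k$, accessed through an independence oracle, find a basis $S$ of $\M$ that maximizes $\dv(S)$.
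\end{definition}

We assume $k\ge 2$ and denote the optimal value by $\opt$. A \emph{$\mu$-approximation} returns a basis $S$ with $\dv(S)\ge\opt/\mu$. A \emph{$\mu$-estimation} returns only a number $r$ with $r\le\opt\le\mu r$.

The rank function and the closure operator of $\M$ are $\rk$ and $\spn$. We use the following standard fact. If $S$ is independent and $p\in\spn(S)\setminus S$, then $S+p$ contains a unique circuit $C$, this circuit contains $p$, and $S-y+p$ is independent for every $y\in C-p$.

\paragraph{Clusters and set outliers.}
Fix $r>0$, and let $B(p)=\{q\in P\mid \dist(p,q)<r\}$. A \emph{cluster} is a set
\[
Q(p,q)=B(p)\cup B(q)\qquad\text{with }\dist(p,q)<r,
\]
where $p=q$ is allowed. Let $\Q_r$ be the family of all clusters. It has at most $n^2$ members. By the triangle inequality, any two points of a cluster are at distance less than $3r$.

\begin{definition}
A \emph{clustering with set outliers} is a pair $(\mathcal{C},Z)$ with $\mathcal{C}\subseteq\Q_r$ and $Z\subseteq P$, such that every point of $P\setminus Z$ lies in a member of $\mathcal{C}$. Its \emph{cost} is $|\mathcal{C}|+\rk(Z)$.
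\end{definition}

For $\FMMD$ with unit quotas, $\rk(Z)$ is the number of groups that $Z$ meets. In that case this is the model of~\cite{SKS} with the groups as outlier sets, with two changes. We add up the budgets for clusters and for outlier sets, and we use unions of two balls as clusters.

\subsection{Related work}

Moumoulidou et al.~\cite{MMM} gave a $(3m-1)$-approximation for $\FMMD$. Addanki et al.~\cite{AMMM} improved the ratio to $m+1$ and obtained constant ratios when the quotas hold only approximately or in expectation. They also pointed out that nothing was known for general matroids. Adriaens and Tatti~\cite{AT} obtained ratio $O(m/\sqrt{\log m})$ for $k\le m$. Kurkure et al.~\cite{KSWGS} gave near-linear time algorithms in Euclidean space with relaxed quotas.

Three recent papers achieve constant ratios with exact quotas. Mahabadi, Narayanan and Sivashankar~\cite{MNS} give ratio $6$ in $2^{O(m2^m)}n^{O(1)}$ time. Ansari et al.~\cite{AABMZ} give ratio $4$ for constant $m$, by enumerating sets of up to $(2m+1)^m$ points, and ratio $2$ for $m=2$. The closest work is that of Mestre et al.~\cite{MTW}. They round the ball relaxation of~\cite{AMMM} to obtain a polynomial-time $4$-estimation and a $4$-approximation in $2^{O(k)}n^{O(1)}$ time.

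Like~\cite{MTW}, we build on Haxell's alternating-tree argument for independent transversals~\cite{Hax}. The existence of a separated basis under our conditions is in the spirit of that argument and of the topological results in~\cite{AB,Mes}, and we do not claim existence as our contribution. The difficulty is that Haxell's procedure has only an exponential time bound.

Alternating trees of logarithmic depth are due to Pol\'a\v{c}ek and Svensson~\cite{PS}. They were developed further in~\cite{AKS,Ann,GH}, and for matroids in~\cite{DRZ}. Our two kinds of recursive calls resemble the separate treatment of fat and thin resources in~\cite{PS,AKS}. In those works the tree grows quickly because the underlying condition holds with a margin. We have no margin, since any of our constraints may be tight. The growth comes instead from points that are covered twice.

\subsection{Our contributions}

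Table~\ref{tab:results} compares our results with earlier work.

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Problem} & \textbf{Guarantee} & \textbf{Running time} & \textbf{Source}\\ \hline
$\FMMD$ & $(m+1)$-approximation & $n^{O(1)}$ & \cite{AMMM}\\
$\FMMD$ & $6$-approximation & $2^{O(m2^m)}n^{O(1)}$ & \cite{MNS}\\
$\FMMD$ & $4$-approximation & $n^{2^{O(m\log m)}}$ & \cite{AABMZ}\\
$\FMMD$ & $4$-approximation & $2^{O(k)}n^{O(1)}$ & \cite{MTW}\\
$\FMMD$ & $4$-estimation & $n^{O(1)}$ & \cite{MTW}\\ \hline
$\MMD$ & $3$-approximation & $k^{3\log_2k}\,n^{O(1)}$ & Theorem~\ref{thm:main}\\
$\MMD$ & $3$-estimation & $n^{O(1)}$ & Theorem~\ref{thm:main}\\
$\FMMD$ & $3$-approximation & $k^{3\min\{m-1,\log_2k\}}\,n^{O(1)}$ & Theorem~\ref{thm:groups}\\ \hline
\end{tabular}
\caption{Results for general metrics with exact constraints.}
\label{tab:results}
\end{table}

\begin{itemize}[leftmargin=*]
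\item \textbf{Ratio 3 for every matroid.} We give a deterministic $3$-approximation for $\MMD$ in quasi-polynomial time, and a $3$-estimation in polynomial time (Section~\ref{sec:general}). This improves the ratio and the running time of the approximation algorithm in~\cite{MTW}, as well as their estimation factor. It also extends these results from quotas to all matroids.
\item \textbf{A faster bound for few groups.} For $\FMMD$, the exponent of $k$ is also at most $3(m-1)$ (Section~\ref{sec:groups}). For constant $m\ge3$, this improves the polynomial-time ratio $4$ of~\cite{AABMZ}.
\item \textbf{Tightness of the certificate.} Clusterings with set outliers cannot certify a factor below $3$, even if they are fractional and use clusters of any shape (Section~\ref{sec:lower}).
\end{itemize}

Our approximation algorithm is not polynomial when $m$ and $k$ are both unrestricted. We also do not close the gap between $3$ and the hardness threshold $2$.

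\section{Set outliers as certificates}

We start with the observation that connects the two problems.

\begin{lemma}\label{lem:weak}
If some clustering with set outliers has cost less than $k$, then $\opt<3r$.
\end{lemma}
\begin{proof}
Let $(\mathcal{C},Z)$ be any clustering with set outliers. A $3r$-separated basis has at most one point in each cluster and at most $\rk(Z)$ points in $Z$. If such a basis exists, then $k\le|\mathcal{C}|+\rk(Z)$.
\end{proof}

\subsection{Linear relaxation}

The covering program of~\cite{SKS} has one variable per ball and one per outlier set. It requires every point to be covered fractionally by the two kinds together. The analogous program for our clusters and costs is
\[
\min\ \sum_{Q\in\Q_r}u_Q+\sum_{Z\subseteq P}\rk(Z)\,v_Z
\quad\text{s.t.}\quad
\sum_{Q\ni p}u_Q+\sum_{Z\ni p}v_Z\ge1\ \ \forall p\in P,\qquad u,v\ge0 .
\]
By LP duality, its optimum is at least $k$ exactly when the following system is feasible.
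\begin{equation}\tag{$\mathsf{LP}_r$}
x\ge0,\qquad x(P)=k,\qquad x(Z)\le\rk(Z)\ \ \forall Z\subseteq P,\qquad x(Q)\le1\ \ \forall Q\in\Q_r .
\end{equation}
The relaxation in~\cite{MTW} bounds the weight of balls of radius $2r$, which is valid for $r\le\opt/4$. Clusters have diameter below $3r$, so our constraints remain valid up to $r=\opt/3$.

Let $r^*$ be the largest distance between two distinct points for which $(\mathsf{LP}_{r^*})$ is feasible.

\begin{lemma}\label{lem:lp}
The value $r^*$ exists, satisfies $r^*\ge\opt/3$, and can be computed in polynomial time.
\end{lemma}
\begin{proof}
The indicator vector of an optimal basis satisfies $(\mathsf{LP}_{\opt/3})$. Let $r'$ be the smallest pairwise distance that is at least $\opt/3$. It exists because $\opt$ is itself a pairwise distance. A pair of points is closer than $r'$ if and only if it is closer than $\opt/3$. Hence $\Q_{r'}=\Q_{\opt/3}$, and $r^*\ge r'\ge\opt/3$.

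There are $O(n^2)$ candidate distances, each with at most $n^2$ cluster constraints. The rank constraints can be separated in polynomial time with an independence oracle~\cite{Cun}. So the ellipsoid method~\cite{GLS} decides each system in polynomial time.
\end{proof}

\subsection{Lower bound}\label{sec:lower}

One might hope that better cluster shapes would give a factor below $3$. The next instance shows that they cannot. It uses cycles of length $1$ modulo $3$, a known obstruction to independent transversals~\cite{AHHS}. The cycles are glued together in the style of Szab\'o and Tardos~\cite{ST}, whose construction also underlies the gap instance of~\cite{MTW}.

\begin{theorem}\label{thm:lower}
There is an $\FMMD$ instance with $\opt=1$ and a vector $x\ge0$ such that $x(P_i)=k_i=1$ for every group, and $x(Q)\le1$ for every set $Q$ of diameter less than $3$. Consequently, every fractional cover of $P$ by such sets and by outlier sets has cost at least $k$.
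\end{theorem}
\begin{proof}
Consider the cycle on the vertices $1,\dots,7$ in this order. Let $A=\{1,3\}$, $E=\{2,4,6\}$ and $F=\{5,7\}$. No set of pairwise non-adjacent vertices meets all of $A$, $E$ and $F$. Indeed, vertex $2$ excludes all of $A$, and vertex $6$ excludes all of $F$. Vertex $4$ leaves only $1\in A$ and $7\in F$, which are adjacent.

Take three copies of the cycle, indexed by $t\in\{0,1,2\}$, with vertices $i_t$ and sets $A_t,E_t,F_t$. Use hop distances within a copy and distance $3$ between different copies. This is a metric. The seven groups, each with quota $1$, are
\[
E_0,\quad E_1,\quad E_2,\quad A_1+1_0,\quad F_1+3_0,\quad A_2+5_0,\quad F_2+7_0 .
\]
Suppose a feasible set has no two adjacent vertices. It cannot meet all of $A_1,E_1,F_1$, so it contains $1_0$ or $3_0$. For the same reason it contains $5_0$ or $7_0$. It then meets $A_0$, $E_0$ and $F_0$, which is impossible. Hence $\opt=1$.

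Let $x_p=1/3$ for all $p$. Every group has weight $1$. A set of diameter less than $3$ lies in one copy and contains no pair at hop distance $3$. These pairs form another $7$-cycle, so the set has at most three points. The last claim is weak LP duality.
\end{proof}

\section{Approximation algorithms}

\subsection{General matroids}\label{sec:general}

Fix $r$. The algorithm keeps a \emph{current solution} $S$, which is independent and $r$-separated. We show how to enlarge it by one point when $|S|<k$. The \emph{blockers} of a point $p$ are the members of $b(p)=S\cap B(p)$. For $X\subseteq P$, let $b(X)=\bigcup_{p\in X}b(p)$. These sets always refer to the current $S$.

\paragraph{High-level ideas.}
A recursive call receives a set $R\subseteq S$ of \emph{released} points, and its task is to remove any one of them from $S$. It also receives a \emph{protected} set $U$, made of $|R|$ clusters, into which it may not insert points. These clusters and the outlier set $\spn(S\setminus R)$ have total cost at most $|S|<k$. If $(\mathsf{LP}_r)$ is feasible, they must leave some set $W$ of points uncovered.

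A point of $W$ without blockers can be swapped in at once. If a point of $W$ has one blocker, we release that blocker and recurse. We call this a \emph{link call}. A single link call clears the way, so these calls cause no branching.

The expensive case arises when every point of $W$ has several blockers. We then release enough points to give \emph{every} point of $W$ two released blockers, and make a \emph{fork call}. The new clusters cover $W$ twice. This wastes part of their budget, and the waste forces the next uncovered set to be heavy. For this step the waiting points must be allowed to share blockers, which the usual alternating tree forbids.

\paragraph{Algorithm.}
We start with $\Search(\emptyset,\emptyset)$. The set $S$ is global, while $W$ and $X$ are local to a call. The instruction \textbf{halt} ends the whole recursion. The released sets of the calls that are currently active form a chain $\emptyset=R_0\subsetneq R_1\subsetneq\dots\subsetneq R_t$. The \emph{level} of $y\in R_t$ is the least $j$ with $y\in R_j$.

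\begin{center}
\begin{tabular}{rl}
\hline
\multicolumn{2}{l}{$\Search(R,U)$}\\ \hline
1 & $W\gets P\setminus(\spn(S\setminus R)\cup U)$;\quad $X\gets\emptyset$\\
2 & \textbf{if} $W=\emptyset$ \textbf{then halt} with failure\\
3 & \textbf{while} every point of $W$ has at least two blockers \textbf{do}\\
4 & \qquad \textbf{while} some $p\in W$ has $|b(p)\cap b(X)|\le1$ \textbf{do} append $p$ to $X$\\
5 & \qquad $Y\gets b(X)$\\
6 & \qquad $y\gets\Search\bigl(R\cup Y,\ U\cup\bigcup_{q\in X\cup Y}B(q)\bigr)$ \hfill(fork call)\\
7 & \qquad \textbf{if} $y\in R$ \textbf{then return} $y$\\
8 & pick $p\in W$ with at most one blocker\\
9 & \textbf{if} $p$ has a blocker $q$ \textbf{then}\\
10 & \qquad $y\gets\Search\bigl(R+q,\ U\cup B(p)\cup B(q)\bigr)$ \hfill(link call)\\
11 & \qquad \textbf{if} $y\in R$ \textbf{then return} $y$\\
12 & \textbf{if} $S+p$ is independent \textbf{then} $S\gets S+p$ and \textbf{halt} with success\\
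13 & $C\gets$ the circuit in $S+p$;\quad $y\gets$ a point of $C\cap R$ of minimum level\\
14 & $S\gets S-y+p$;\quad \textbf{return} $y$\\ \hline
\end{tabular}
\end{center}

\paragraph{Correctness.}
We call $\Search(R,U)$ \emph{valid} if the following hold when it starts:
\begin{itemize}[nosep]
\item $S$ is independent and $r$-separated, $|S|<k$, and $R\subseteq S$;
\item $U$ is a union of at most $|R|$ clusters, and $B(y)\subseteq U$ for all $y\in R$.
\end{itemize}
The first call is valid. In a fork call, the \emph{owner} $o(y)$ of $y\in Y$ is the first point appended to $X$ that has $y$ as a blocker. We write $Q_y=Q(y,o(y))$, which is a cluster.

\begin{lemma}\label{lem:call}
Consider a valid call $\Search(R,U)$ with chain $R_0,\dots,R_t=R$.
\begin{enumerate}[label=(\alph*),nosep]
\item It terminates. It makes at most one link call and at most $k^2$ fork calls, all of them valid. Between these calls, $\spn(S\setminus R)$ is the same as in line 1.
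\item In each of its fork calls, the new protected set is $U\cup\bigcup_{y\in Y}Q_y$, and every point of $W$ has at least two blockers in $Y$.
\item If it halts with success, then $S$ is independent, $r$-separated, and larger by one point.
\item If it returns $y$, then:
\begin{enumerate}[label=(d\arabic*),nosep]
\item $S$ is independent and $r$-separated, and its size is unchanged;
\item every point inserted into $S$ during the call lies outside $U$;
\item $y\in R$, and $y$ is the only point of $R$ that left $S$;
\item $\spn(S\setminus R_j)$ is unchanged for every $j\le t$ with $y\notin R_j$.
\end{enumerate}
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $|S|-|R|$. We show that the following invariant holds whenever the call itself is executing, up to the moment at which it returns or executes line 12.
\begin{quote}
$(\ast)$ The set $S$ is independent, $r$-separated, and of its original size. No point of $R$ has left $S$, and no point of $U$ has been inserted. For every $j\le t$, the set $\spn(S\setminus R_j)$ is as it was at the start.
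\end{quote}
The invariant holds in line 1. It has two consequences. First, $W$ is disjoint from $\spn(S\setminus R)$ and from $U\supseteq R$, so $W\cap S=\emptyset$. Second, no point of $W$ has a blocker in $R$, since $B(y)\subseteq U$ for $y\in R$. Thus every subcall has a strictly larger released set contained in $S$, and the induction hypothesis applies to it once we know that it is valid.

Suppose that a valid subcall returns $y$. Its released set contains $R$ and its protected set contains $U$. If $y\notin R$, then (d1)--(d4) for the subcall show that $(\ast)$ still holds. If $y\in R$, our call returns $y$ in line 7 or 11. In that case (d1)--(d4) follow from $(\ast)$ and the same properties of the subcall. If the subcall halts, then so does our call, and (c) is inherited.

\emph{The loop in lines 3--7.} Once $p$ is in $X$, the ball $B(p)$ is protected in every later fork call of this loop. By (d2), the set $b(p)$ can only shrink. When $p$ was appended, at most one of its blockers was also a blocker of an earlier member of $X$. Since all these sets only shrink, this remains true.

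During lines 4--6, every point of $W$ has at least two blockers. Hence a member of $X$ is never selected again in line 4, and that line terminates. When it does, every point of $W$ has two blockers in $Y$.

Moreover, each $p\in X$ has at least two blockers and shares at most one with earlier members. So $p=o(y)$ for some $y\in Y$. This gives
\[
|X|\le|Y|\le k-1
\qquad\text{and}\qquad
\bigcup_{q\in X\cup Y}B(q)=\bigcup_{y\in Y}Q_y .
\]
The fork call therefore adds $|Y|$ released points and at most $|Y|$ clusters. It is valid, and (b) holds.

To count the fork calls, consider the pairs $(p,y)$ in which $p$ is appended to $X$ at some time and $y$ is a blocker of $p$ at that time. The list $X$ only grows and has at most $k-1$ members, so there are at most $(k-1)^2$ such pairs. A fork call after which the loop continues has removed a point of $Y$ from $S$. This destroys at least one pair permanently. Hence there are at most $(k-1)^2+1\le k^2$ fork calls.

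\emph{Lines 8--14.} The link call adds one released point $q$ and one cluster $Q(p,q)$, so it is valid. If we continue past line 11, that call has removed $q$ and has inserted nothing into $B(p)$. So in line 12 the point $p$ has no blockers, and $S+p$ is $r$-separated. This proves (c).

Suppose that $S+p$ is dependent. Since $p\notin\spn(S\setminus R)$, the circuit $C$ meets $R$, and line 13 is well defined. The set $S'=S-y+p$ is independent and $r$-separated. Also $p\notin U$ and $y\in R$. Together with $(\ast)$, this gives (d1)--(d3).

For (d4), let $y\notin R_j$. As $y$ has minimum level in $C\cap R$, the circuit $C$ is disjoint from $R_j$. So $C\subseteq(S\setminus R_j)+p$, and $C$ contains both $p$ and $y$. Thus $p\in\spn(S\setminus R_j)$ and $y\in\spn(S'\setminus R_j)$. The sets $S\setminus R_j$ and $S'\setminus R_j$ differ only by exchanging $y$ for $p$, so they have the same span.
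\end{proof}

The first call has $R=\emptyset$, so by (d3) it cannot return. The search therefore halts. If it fails in line 2, then the clusters of $U$ and the outlier set $Z=\spn(S\setminus R)$ cover $P$. Their cost is at most $|R|+|S\setminus R|<k$. Repeating the search from $S=\emptyset$ gives the following approximate converse of Lemma~\ref{lem:weak}.

\begin{corollary}
For every $r>0$, there is an $r$-separated basis or a clustering with set outliers of cost less than $k$.
\end{corollary}

\paragraph{Running time.}
The \emph{fork depth} of a call is the number of fork calls on the path from the first call to it, including the call itself. The next lemma is the core of the analysis. The vector $x$ appears only in the proof, and the search never reads it.

\begin{lemma}\label{lem:depth}
If $(\mathsf{LP}_r)$ is feasible, then every call has $W\neq\emptyset$ and fork depth at most $\log_2k$.
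\end{lemma}
\begin{proof}
Let $x$ be a feasible solution. Define the \emph{slack} of a call $\Search(R,U)$ as
\[
\sigma=|R|+1-x(U).
\]
The first call has slack $1$. Every call has $\sigma\le|R|+1\le k$.

The outlier set has weight $x(\spn(S\setminus R))\le|S|-|R|\le k-1-|R|$. Since $x(P)=k$, we get
\begin{equation}\label{eq:uncovered}
x(W)\ \ge\ k-(k-1-|R|)-x(U)\ =\ \sigma .
\end{equation}

A link call releases one point and protects one more cluster, whose weight is at most $1$. Its slack is therefore at least $\sigma$.

Now consider a fork call, with protected set $U'=U\cup\bigcup_{y\in Y}Q_y$ and slack $\sigma'$. Every point of $U'\setminus U$ lies in $Q_y$ for at least one $y\in Y$. By Lemma~\ref{lem:call}(b), every point of $W$ lies in $B(y)\subseteq Q_y$ for at least two different $y\in Y$. In particular, $W\subseteq U'\setminus U$. Counting with multiplicity,
\[
x(U'\setminus U)+x(W)\ \le\ \sum_{y\in Y}x(Q_y)\ \le\ |Y| .
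\]
The set $Y$ is disjoint from $R$, so by \eqref{eq:uncovered},
\[
\sigma'=\sigma+|Y|-x(U'\setminus U)\ \ge\ \sigma+x(W)\ \ge\ 2\sigma .
\]

Hence a call of fork depth $d$ satisfies $2^d\le\sigma\le k$. By \eqref{eq:uncovered}, it also has $x(W)\ge1$.
\end{proof}

\begin{lemma}\label{lem:count}
If every call has fork depth at most an integer $D\le\log_2k$, then the search takes $k^{3D}n^{O(1)}$ time.
\end{lemma}
\begin{proof}
Let $T(d)$ be the largest number of calls generated by a call of fork depth $D-d$, counting the call itself. Consider such a call, its link call, the link call of that call, and so on. This sequence has at most $k$ members, because $|R|$ increases along it and stays below $k$. Each member makes at most $k^2$ fork calls. Hence $T(0)\le k$, and for $d\ge1$,
\[
T(d)\le k\bigl(1+k^2\,T(d-1)\bigr)\le 2k^3\,T(d-1).
\]
It follows that $T(D)\le k\,2^Dk^{3D}\le k^{3D+2}$. Apart from its subcalls, each call uses $n^{O(1)}$ time and oracle queries.
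\end{proof}

The full algorithm computes $r^*$ by Lemma~\ref{lem:lp}, sets $r=r^*$ and $S=\emptyset$, and runs the search $k$ times. By Lemmas~\ref{lem:call} and~\ref{lem:depth}, every run succeeds. The output is an $r^*$-separated basis, and so
\[
\opt/3\le r^*\le\dv(S)\le\opt .
\]
In particular, $r^*$ alone is a $3$-estimation. Lemma~\ref{lem:count} with $D=\lfloor\log_2k\rfloor$ bounds the running time.

\begin{theorem}\label{thm:main}
Given a metric space on $n$ points and a matroid of rank $k$ on these points, there is a deterministic $3$-approximation algorithm for $\MMD$ that runs in $k^{3\log_2k}\,n^{O(1)}$ time. There is also a deterministic $3$-estimation algorithm that runs in $n^{O(1)}$ time.
\end{theorem}

The approximation algorithm can avoid linear programming altogether. Try every pairwise distance as $r$, abandon a value if the search fails or exceeds fork depth $\log_2k$, and return the best basis found. The value $r^*$ is never abandoned.

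\subsection{Few groups}\label{sec:groups}

For $\FMMD$ the same algorithm has a second depth bound, because every fork call must reach a new group.

\begin{lemma}\label{lem:groups}
For an $\FMMD$ instance with $(\mathsf{LP}_r)$ feasible, every call has fork depth at most $m-1$.
\end{lemma}
\begin{proof}
Say that group $P_i$ is \emph{open} in a call if $|(S\setminus R)\cap P_i|<k_i$. Then $\spn(S\setminus R)$ consists of $S\setminus R$ and all groups that are not open. Since $|P_i|\ge k_i$, a group is open exactly when it is not contained in $\spn(S\setminus R)$. By Lemma~\ref{lem:call}(a), the open groups of a call are the same each time it makes a subcall. They are also open in the subcall. The first call has an open group because $|S|<k$.

Suppose that a fork call opens no new group. Then $\spn(S\setminus(R\cup Y))\supseteq\spn(S\setminus R)\setminus Y$. So every uncovered point of the fork call lies in $W\cup Y$. But $W\cup Y$ is protected in that call, by Lemma~\ref{lem:call}(b). The fork call thus has no uncovered point, contradicting Lemma~\ref{lem:depth}.

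Hence each fork call opens a new group, and at most $m-1$ of them can be nested.
\end{proof}

Applying Lemma~\ref{lem:count} with $D=\min\{m-1,\lfloor\log_2k\rfloor\}$ gives the next theorem.

\begin{theorem}\label{thm:groups}
Given a metric space on $n$ points, a partition into $m$ groups, and quotas with sum $k$, there is a deterministic $3$-approximation algorithm for $\FMMD$ that meets every quota exactly and runs in $k^{3\min\{m-1,\log_2k\}}\,n^{O(1)}$ time.
\end{theorem}

The running time is polynomial if $m=O(1)$ or $k=2^{O(\sqrt{\log n})}$.

\subsection{Extension to other constraints}

Theorem~\ref{thm:main} applies directly to two further problems, whenever they are feasible.

The first has disjoint groups with lower and upper quotas and a fixed solution size $k$. Its feasible sets are the bases of a matroid~\cite{HMNTT}.

The second is the problem of \emph{distant representatives}~\cite{FKP} for $k$ finite sets, which may overlap. One must choose a distinct point from each set and maximize the minimum distance. Its feasible sets are the bases of a transversal matroid.

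Both problems therefore admit a quasi-polynomial $3$-approximation and a polynomial-time $3$-estimation in every metric space.

\section{Conclusion}

Clustering with set outliers can be viewed as the dual of max-min diversification. We gave a $3$-approximation for any number of groups, and for any matroid, in quasi-polynomial time. Two questions remain. The first is whether ratio $3$ is attainable in polynomial time. Since the value can already be estimated within $3$, the obstacle lies only in finding the solution. The second is whether a ratio below $3$ is possible for an unbounded number of groups. By Theorem~\ref{thm:lower}, such a result would need a stronger certificate than a cover by clusters and outlier sets.

\begin{thebibliography}{99}\small

\bibitem{AMMM} R.~Addanki, A.~McGregor, A.~Meliou, and Z.~Moumoulidou. Improved approximation and scalability for fair max-min diversification. In \emph{ICDT}, 2022.

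\bibitem{AT} F.~Adriaens and N.~Tatti. Fair diversity maximization with few representatives. arXiv:2506.08110, 2025.

\bibitem{AB} R.~Aharoni and E.~Berger. The intersection of a matroid and a simplicial complex. \emph{Trans. Amer. Math. Soc.}, 358:4895--4917, 2006.

\bibitem{AHHS} R.~Aharoni, R.~Holzman, D.~Howard, and P.~Spr\"ussel. Cooperative colorings and independent systems of representatives. \emph{Electron. J. Combin.}, 22(2), 2015.

\bibitem{Ann} C.~Annamalai. Finding perfect matchings in bipartite hypergraphs. In \emph{SODA}, 2016.

\bibitem{AKS} C.~Annamalai, C.~Kalaitzis, and O.~Svensson. Combinatorial algorithm for restricted max-min fair allocation. \emph{ACM Trans. Algorithms}, 13(3), 2017.

\bibitem{AABMZ} M.~Ansari, S.~Azizeddin, A.~Bandari, P.~Mahmoudkhan, and H.~Zarabi-Zadeh. Fair diversity maximization via local search. arXiv:2610.04404, 2026.

\bibitem{Cun} W.~H. Cunningham. Testing membership in matroid polyhedra. \emph{J. Combin. Theory Ser. B}, 36:161--188, 1984.

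\bibitem{DRZ} S.~Davies, T.~Rothvoss, and Y.~Zhang. A tale of Santa Claus, hypergraphs and matroids. In \emph{SODA}, 2020.

\bibitem{HMNTT} M.~El~Halabi, S.~Mitrovi\'c, A.~Norouzi-Fard, J.~Tardos, and J.~Tarnawski. Fairness in streaming submodular maximization: algorithms and hardness. In \emph{NeurIPS}, 2020.

\bibitem{FKP} J.~Fiala, J.~Kratochv\'{\i}l, and A.~Proskurowski. Systems of distant representatives. \emph{Discrete Appl. Math.}, 145:306--316, 2005.

\bibitem{GH} A.~Graf and P.~Haxell. Finding independent transversals efficiently. \emph{Combin. Probab. Comput.}, 29:780--806, 2020.

\bibitem{GLS} M.~Gr\"otschel, L.~Lov\'asz, and A.~Schrijver. \emph{Geometric Algorithms and Combinatorial Optimization}. Springer, 1988.

\bibitem{Hax} P.~E. Haxell. A condition for matchability in hypergraphs. \emph{Graphs Combin.}, 11:245--248, 1995.

\bibitem{KSWGS} Y.~Kurkure, M.~Shamo, J.~Wiseman, S.~Galhotra, and S.~Sintos. Faster algorithms for fair max-min diversification in $\mathbb{R}^d$. \emph{Proc. ACM Manag. Data}, 2(3), 2024.

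\bibitem{MNS} S.~Mahabadi, S.~Narayanan, and V.~Sivashankar. Local search for fair max-min diversification. arXiv:2609.36513, 2026.

\bibitem{Mes} R.~Meshulam. Domination numbers and homology. \emph{J. Combin. Theory Ser. A}, 102:321--330, 2003.

\bibitem{MTW} J.~Mestre, L.~K. Trinh, and A.~Wirth. Rounding the ball LP for fair max-min diversification. arXiv:2609.34269, 2026.

\bibitem{MMM} Z.~Moumoulidou, A.~McGregor, and A.~Meliou. Diverse data selection under fairness constraints. In \emph{ICDT}, 2021.

\bibitem{PS} L.~Pol\'a\v{c}ek and O.~Svensson. Quasi-polynomial local search for restricted max-min fair allocation. In \emph{ICALP}, 2012.

\bibitem{RRT} S.~S. Ravi, D.~J. Rosenkrantz, and G.~K. Tayi. Heuristic and special case algorithms for dispersion problems. \emph{Oper. Res.}, 42:299--310, 1994.

\bibitem{SKS} V.~Surianarayanan, N.~Kumar, and S.~Sintos. Clustering with set outliers and applications in relational clustering. arXiv preprint, September 2025.

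\bibitem{ST} T.~Szab\'o and G.~Tardos. Extremal problems for transversals in graphs with bounded degree. \emph{Combinatorica}, 26:333--351, 2006.

\end{thebibliography}
\end{document}
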